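\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{conv}[theo]{Convention}
\newtheorem*{qu}{Question}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pb}{\mathbf{P}}

\title{On the inverse B\'ezout problem over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
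We prove that, over a large field of any characteristic, every polynomial of degree $de$ is a constant multiple of the resultant of two plane curves of degrees $d$ and $e$. This solves the inverse B\'ezout problem over all local fields, over all algebraically closed fields and, for fixed degrees, over all but finitely many finite fields. An appendix settles the analogous problem for general complex polynomials and $m$ hypersurfaces in $\Pb^m$, when the last degree is large.
\end{abstract}

\maketitle

\section{Introduction}

By B\'ezout's theorem, two plane curves of degrees $d$ and $e$ without a common component meet in $de$ points. If none of them lies at infinity, their abscissae are the roots of a polynomial of degree $de$, the resultant.

From Descartes to Euler and Cramer, the reverse procedure was studied under the name {\em construction of equations}. One starts with a polynomial of degree $n$ and looks for two curves that produce its roots. The central claim of the theory was that curves of degree about $\sqrt n$ suffice, and it was supported by counting constants. We refer to H.~Bos~\cite{Bo} for the history. In precise form, the claim leads to what is now called the inverse B\'ezout problem.

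\begin{qu}
Let $k$ be a field, $1\le d\le e$, and $f\in k[x]$ of degree $de$. Are there $F,G\in k[x,y]$ of degrees $d$ and $e$ such that $\Res_y(F,G)=cf$ for some $c\in k^*$?
\end{qu}

\begin{rem}
One has to place the roots of $f$ on a curve of degree $d$, so that they form a divisor linearly equivalent to $e$ times a line section. This amounts to $\frac12(d-1)(d-2)$ nonlinear conditions. When $f$ is irreducible, the points cannot be chosen one at a time over $k$.
\end{rem}

The classical substitution $y=x^d$ answers the question for $d\le2$. It also works for $d=3$ if the term $x^{3e-1}$ can be removed by a translation. In general, however, it gives a second curve of degree $e+d-2$.

For arbitrary degrees, a positive answer was obtained in 1995 for real closed fields and for algebraically closed fields of characteristic zero~\cite{SR}. This is the closest earlier result known to us. We have seen only the abstract of that article and cannot compare methods. Over both kinds of fields, $f$ splits into factors of degree at most two.

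Here, we treat a much wider class of fields, over which $f$ may well be irreducible. Following F.~Pop~\cite{Po}, a field $k$ is called {\em large\/} if every smooth $k$-curve with a rational point has infinitely many. Examples are the separably closed, the real closed, and the pseudo-algebraically closed fields, as well as all fields that are henselian for a nontrivial valuation, such as $\mathbb Q_p$ and $\mathbb F_q((t))$. See~\cite[Chapter~5]{Ja}.

\begin{theo}\label{intro}
Let $k$ be a large field, $1\le d\le e$, and $f\in k[x]$ any polynomial of degree $de$. Then there are $F,G\in k[x,y]$ of degrees $d$ and $e$ such that $F$ defines a smooth projective curve and the projection to the $x$-axis induces an isomorphism
$$k[x]/(f)\xrightarrow{\ \cong\ }k[x,y]/(F,G)\,.$$
Moreover, $\Res_y(F,G)=cf$ for some $c\in k^*$.
\end{theo}

For the proof, we begin with a union of $d$ lines and put all the roots of $f$ on one of them. We then smooth the nodes over $k[[t]]$, at carefully chosen and unequal speeds. For these speeds, the conditions on the divisor class become, to leading order, {\em linear\/} in the smoothing parameters. They can therefore be solved without extending the field, whatever its characteristic.

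Twisting a line bundle along the components of a degenerate curve is a standard device, cf.~\cite[Chapter~9]{BLR} and~\cite{Ba}. The point of our argument is the particular choice~(\ref{slopes}) of the twist.

\begin{rems}
i) The polynomial $f$ may have multiple roots or inseparable factors.

ii) Global fields and finite fields are not large. We do not settle the question over $\mathbb Q$ for $d\ge4$, nor over small finite fields.
\end{rems}

In Section~\ref{sec_arith}, we deduce a positive answer over all sufficiently large finite fields, and show that there is no local obstruction over a number field. In Section~\ref{sec_galois}, we prescribe the Galois operation on the points of intersection.

\begin{rem}[Higher dimensions]
For three surfaces in space, the answer depends on the degrees, even over $\mathbb C$. Fix $2\le a\le b$ and let $e$ be large. Then the general polynomial of degree $abe$ arises from surfaces of degrees $a$, $b$, and $e$ if and only if
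$$a\le4,\qquad\text{or}\qquad a=5,\ b\le10,\qquad\text{or}\qquad a=6,\ b\le7\,.$$
There is a similar criterion in every dimension. Its proof is transcendental and is given in the appendix.
\end{rem}

\begin{conv}
The degree of a polynomial is its total degree. We identify polynomials of degree $\le e$ in $x,y$ with sections of $\cO_{\Pb^2}(e)$.
\end{conv}

\section{Plane curves with prescribed resultant}

\begin{defi}
Let $f\in k[x]$ be of degree $de$ and $K$ an extension field of $k$. A {\em construction\/} of $f$ of type $(d,e)$ over $K$ is a pair $F,G\in K[x,y]$ with the following properties.
\begin{itemize}
\item[i)] $F$ has degree $d$, has coefficient $1$ at $y^d$, and defines a smooth curve in $\Pb^2_K$. The degree of $G$ is at most $e$.
\item[ii)] The map $K[x]\to K[x,y]/(F,G)$ is surjective with kernel $(f)$.
\end{itemize}
\end{defi}

By B\'ezout's theorem, $G$ then has degree exactly $e$, and the two curves do not meet at infinity.

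\begin{lem}\label{scheme}
A pair $F,G$ satisfying\/ {\rm i)} is a construction of $f$ if and only if there are $c\in K^*$ and $\eta\in K[x]$ of degree $<de$ such that
$$\Res_y(F,G)=cf\quad\text{and}\quad F(x,\eta)\equiv G(x,\eta)\equiv0\pmod f\,.$$
In particular, there is a $k$-scheme $X_f$ of finite type that has a $K$-point exactly when $f$ has a construction over $K$.
\end{lem}

\begin{proof}
The $K[x]$-module $K[x,y]/(F)$ is free of rank $d$, and the resultant is the determinant of multiplication by $G$ on it. If the cokernel is $K[x]/(f)$, this determinant is $cf$, and we take for $\eta$ a preimage of $y$.

Conversely, the first condition shows that $K[x,y]/(F,G)$ has dimension $de$. By the second, $y\mapsto\eta$ defines a surjection onto $K[x]/(f)$, which must be bijective.

Finally, the displayed conditions are polynomial equations in $c$ and the coefficients of $F$, $G$, and $\eta$, while smoothness and $c\ne0$ are open conditions.
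\end{proof}

Until the end of the proof of Proposition~\ref{laurent}, let $k$ be an infinite field, $2\le d\le e$, and $f\in k[x]$ of degree $de$. Put $g:=\frac12(d-1)(d-2)$. A double index $ij$ always means that $1\le i<j\le d$.

Choose distinct $a_1,\ldots,a_{d-1}\in k^*$ that are not roots of $f$, and put $a_d:=0$. Let $L_i\subset\Pb^2$ be the line defined by
$$\ell_i:=y-a_ix+a_i^2\,.$$
Thus, $L_d$ is the $x$-axis. The lines $L_i$ and $L_j$ meet at $P_{ij}:=(a_i+a_j,\,a_ia_j)$. As $\ell_r(P_{ij})=(a_r-a_i)(a_r-a_j)$, no three of them are concurrent. Their union $C_0$ is a connected nodal curve of arithmetic genus $g$. We deform it by
$$F_\lambda:=\ell_1\cdots\ell_d-\sum_{i<j}\lambda_{ij}h_{ij}\,,\qquad h_{ij}:=\prod_{r\ne i,j}\ell_r\,,$$
the $\lambda_{ij}$ being indeterminates. Write $R_{ij}:=k[x,y,1/h_{ij}]$.

\begin{lem}\label{node}
There are $u_{ij},v_{ij}\in R_{ij}[[\lambda]]$ and $\tau_{ij}\in k[[\lambda]]$ such that
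$$F_\lambda/h_{ij}=u_{ij}v_{ij}-\tau_{ij}\,,$$
where $u_{ij}\equiv\ell_j$ and $v_{ij}\equiv\ell_i$ modulo $(\lambda)$, and $\tau_{ij}\equiv\lambda_{ij}$ modulo $(\lambda)^2$. In particular, the $\tau_{ij}$ form a system of coordinates of $k[[\lambda]]$.
\end{lem}

\begin{proof}
Modulo $(\lambda)$, the equation holds for $u=\ell_j$, $v=\ell_i$, and $\tau=0$. Suppose that it holds modulo $(\lambda)^n$. Since $R_{ij}=k+\ell_iR_{ij}+\ell_jR_{ij}$, the degree $n$ part of $F_\lambda/h_{ij}-uv+\tau$ may be written as $\gamma+\ell_i\alpha+\ell_j\beta$, with $\gamma\in k[\lambda]$ and $\alpha,\beta\in R_{ij}[\lambda]$ homogeneous of degree $n$ in $\lambda$. Then $u+\alpha$, $v+\beta$, and $\tau-\gamma$ solve the equation modulo $(\lambda)^{n+1}$. We pass to the limit.

At $P_{ij}$, the left hand side takes the value $-\lambda_{ij}$, and $u_{ij}v_{ij}$ takes a value in $(\lambda)^2$. This gives the congruence for $\tau_{ij}$.
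\end{proof}

We now fix the speeds at which the nodes are smoothed. Define positive integers
\begin{equation}\label{slopes}
s_{ij}:=1\quad\text{for }j<d\,,\qquad s_{id}:=e-d+2i\,,
\end{equation}
and put $N:=\prod_{i<d}s_{id}$ and $\mu_{ij}:=N(j-i)/s_{ij}$. Let $\rho_i$ be the rational function on $L_i$ given by
$$\rho_i:=\prod_{j>i}\ell_j^{\,s_{ij}}\prod_{r<i}\ell_r^{-s_{ri}}\quad\text{for }i<d\,,\qquad
\rho_d:=f\prod_{r<d}\ell_r^{-s_{rd}}\,.$$
Every $\rho_i$ has a pole of order exactly $e$ at infinity. Indeed, for $j\neq i$, the restriction of $\ell_j$ to $L_i$ has degree one in $x$, and
$$(d-1-i)+(e-d+2i)-(i-1)=e\,,\qquad de-\sum_{r<d}(e-d+2r)=e\,.$$
Moreover, we have nonzero constants
$$\gamma_{ij}:=\frac{(\rho_j\ell_i^{\,s_{ij}})(P_{ij})}{(\rho_i\ell_j^{-s_{ij}})(P_{ij})}\in k^*\,,$$
the numerator being evaluated on $L_j$ and the denominator on $L_i$. For $j=d$, this uses $f(a_i)\ne0$.

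Let $A$ be the power series ring over $k$ in $t$ and the $g$ further variables $\zeta_{ij}$, for $i<j<d$. Denote its maximal ideal by $\fm$. Consider the units
$$z_{ij}:=\frac{\gamma_{ij}\gamma_{jd}}{\gamma_{id}}+\zeta_{ij}\quad\text{for }j<d\,,\qquad z_{id}:=1\,.$$
By Lemma~\ref{node}, there is a unique local $k$-algebra homomorphism $k[[\lambda]]\to A$ such that
$$\tau_{ij}\mapsto z_{ij}\,t^{\mu_{ij}}\,.$$
It sends every $\lambda_{ij}$ into $tA$. Let $F\in A[x,y]$ be the image of $F_\lambda$, and $\cC\subset\Pb^2_A$ the flat family of curves that it defines. Modulo $t$, this is the constant family with fibre $C_0$.

\begin{lem}\label{divisor}
There is an effective Cartier divisor $D\subset\cC$, contained in the affine plane, that projects isomorphically onto $\Spec A[x]/(f)$. Modulo $t$, it is the divisor of zeroes of $f$ on $L_d$.
\end{lem}

\begin{proof}
The ring $B:=A[x]/(f)$ is $t$-adically complete. Modulo $t$, one has $F=y\,\ell_1\cdots\ell_{d-1}$, and each $\ell_i(x,0)=-a_i(x-a_i)$, for $i<d$, is a unit in $B$. By Hensel's lemma, $F=(y-\eta)F^*$ in $B[y]$, with $\eta\in tB$ and $F^*(\eta)$ a unit.

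Hence, the subscheme $D\cong\Spec B$ given by $f=y-\eta=0$ is open and closed in the affine scheme $F=f=0$. As $A[x,y]/(F)$ is free over $A[x]$, the element $f$ is not a zero divisor in it. Finally, $D$ is closed in $\cC$, being finite over $A$.
\end{proof}

Since $D$ is flat over $A$, the formation of $\cO_\cC(-D)$ commutes with base change.

Next, we define the twist. For $n\ge1$, let $\cC_n$ be the reduction of $\cC$ modulo $\fm^n$. Its underlying space is that of $C_0$. It is covered by the open sets
$$V_i:=L_i\setminus\{\text{nodes of }C_0\}\qquad\text{and}\qquad U_{ij}:=C_0\cap\Spec R_{ij}\,.$$
The $V_i$ are mutually disjoint. The set $U_{ij}$ meets only $V_i$ and $V_j$ among them, and contains no node other than $P_{ij}$. On $U_{ij}\subset\cC_n$, we have
\begin{equation}\label{uv}
u_{ij}v_{ij}=z_{ij}\,t^{\mu_{ij}}\,.
\end{equation}
Here, $u_{ij}$ is a unit on $U_{ij}\cap V_i$, and $v_{ij}$ is a unit on $U_{ij}\cap V_j$.

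Let $\cN_n$ be the line bundle on $\cC_n$ with generators $\varepsilon_i$ on $V_i$ and $\varepsilon_{ij}$ on $U_{ij}$, glued by
\begin{equation}\label{glue}
\varepsilon_{ij}=u_{ij}^{s_{ij}}\varepsilon_i\ \text{ on }U_{ij}\cap V_i\,,\qquad
\varepsilon_{ij}=(z_{ij}/v_{ij})^{s_{ij}}\varepsilon_j\ \text{ on }U_{ij}\cap V_j\,.
\end{equation}
Two distinct sets $U_{ij}$ meet only inside the union of the $V_i$. We glue them there by composing the identifications (\ref{glue}), so that the cocycle condition holds.

The $\cN_n$ are compatible under reduction. By Grothendieck's existence theorem \cite[Th\'eor\`eme~5.1.4]{EGA}, coherent sheaves on $\cC$ are equivalent to compatible systems of coherent sheaves on the $\cC_n$. We thus obtain a line bundle $\cN$ on $\cC$.

\begin{lem}\label{generic}
Over $A[1/t]$, the line bundle $\cN$ is trivial and $\cC$ is smooth.
\end{lem}

\begin{proof}
Define $\cN_n\to\cO_{\cC_n}$ by $\varepsilon_i\mapsto t^{Ni}$ and $\varepsilon_{ij}\mapsto t^{Ni}u_{ij}^{s_{ij}}$. This respects the first rule in (\ref{glue}). It respects the second as well, because (\ref{uv}) and $\mu_{ij}s_{ij}=N(j-i)$ give
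$$t^{Ni}u_{ij}^{s_{ij}}v_{ij}^{s_{ij}}=z_{ij}^{s_{ij}}\,t^{Nj}\,.$$
The same identity shows that the cokernel is annihilated by $t^{Nd}$, for every $n$. By the existence theorem, we get a homomorphism $\cN\to\cO_\cC$ whose cokernel is annihilated by $t^{Nd}$. After inverting $t$, it is a surjection of line bundles, hence an isomorphism.

Let $\Sigma\subset\cC$ be the non-smooth locus, defined by the Jacobian ideal. Its reduction modulo $\fm^n$ is supported at the nodes. On $U_{ij}$, the Jacobian matrix of $(u_{ij},v_{ij})$ with respect to $(x,y)$ is invertible, as this is true for $(\ell_j,\ell_i)$. So the Jacobian ideal is $(u_{ij},v_{ij})$, which contains $t^{\mu_{ij}}$. As before, $t^{Nd}$ annihilates $\cO_\Sigma$.
\end{proof}

The line bundle to be trivialised is
$$\cL:=\cN\otimes\cO_\cC(e)\otimes\cO_\cC(-D)\,.$$

\begin{lem}\label{key}
Let $A'\ne0$ be an Artinian quotient of $A/(t)$. Then the base change $\cL_{A'}$ is trivial if and only if all the $\zeta_{ij}$ vanish in $A'$.
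\end{lem}

\begin{proof}
Over $A'$, the curve is $C_0\times\Spec A'$, and $u_{ij}=\ell_j$, $v_{ij}=\ell_i$.

We claim that $\sigma_i:=\rho_i\varepsilon_i$ generates the restriction of $\cL_{A'}$ to $L_i\times\Spec A'$. At infinity, this holds since $\rho_i$ has a pole of order $e$. On the affine part of $V_i$, the function $\rho_i$ is a unit, except for the factor $f$ of $\rho_d$, which is an equation for $D$. Near the node $P_{ij}$, formula (\ref{glue}) gives
$$\sigma_i=\rho_i\ell_j^{-s_{ij}}\cdot\varepsilon_{ij}\,,\qquad
\sigma_j=\rho_j\ell_i^{\,s_{ij}}z_{ij}^{-s_{ij}}\cdot\varepsilon_{ij}\,,$$
and both coefficients are units there. This proves the claim.

Every generator on $L_i\times\Spec A'$ is therefore $c_i\sigma_i$, for a unit $c_i\in A'$. Such sections glue if and only if they agree at all the nodes. By the last two formulas, this means that
\begin{equation}\label{system}
z_{ij}^{s_{ij}}=\gamma_{ij}\,c_j/c_i\qquad\text{for all }i<j\,.
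\end{equation}
As $z_{id}=1$, the equations with $j=d$ say that $c_i=\gamma_{id}c_d$. In the remaining ones, $s_{ij}=1$. They become $z_{ij}=\gamma_{ij}\gamma_{jd}/\gamma_{id}$, that is, $\zeta_{ij}=0$.
\end{proof}

\begin{rem}
The simplest twist giving $\cL$ degree zero on every line has $s_{id}=e$ and $s_{ij}=0$ for $j<d$. With that choice, the $g$ parameters $z_{ij}$, for $j<d$, would drop out of (\ref{system}). Exponents $s_{ij}\ge2$ would instead force us to extract roots in $k$. The choice (\ref{slopes}) avoids both difficulties.
\end{rem}

\begin{prop}\label{laurent}
The polynomial $f$ has a construction of type $(d,e)$ over $k((t))$.
\end{prop}

\begin{proof}
By Lemma~\ref{key} for $A'=k$, the restriction of $\cL$ to $C_0$ is trivial. Its cohomology groups have dimensions $h^0=1$ and $h^1=g$.

There is a finite complex of finite free $A$-modules that computes the cohomology of $\cL$ after every base change \cite[\S5]{Mu}. As $A$ is local, we may split off acyclic summands until the differentials vanish modulo $\fm$. The complex is then
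$$A\xrightarrow{\ (\theta_1,\ldots,\theta_g)\ }A^g\,,\qquad\theta_1,\ldots,\theta_g\in\fm\,.$$
Put $I:=(\theta_1,\ldots,\theta_g)$. Over $A/I$, the differential is zero. Hence, a generator of $\cL|_{C_0}$ lifts to a section of $\cL_{A/I}$. The zero locus of this section is proper over $A/I$ and misses the closed fibre, so it is empty. Thus, $\cL_{A/I}$ is trivial.

In particular, $\cL$ is trivial over $A/(I+(t)+\fm^2)$. Lemma~\ref{key} shows that all the $\zeta_{ij}$ lie in $I+(t)+\fm^2$. By Nakayama's lemma,
$$\fm=(t,\theta_1,\ldots,\theta_g)\,.$$
Since $A$ is a power series ring in $g+1$ variables, these elements are coordinates on it. Therefore, $A/I\cong k[[t]]$.

We now pass to the fraction field $K=k((t))$ of $A/I$. By Lemma~\ref{generic}, the curve $\cC_K$ is smooth and $\cN_K$ is trivial. As $\cL_K$ is trivial too, $\cO_{\cC_K}(e)$ has a section with zero scheme $D_K$. Because $H^1(\Pb^2_K,\cO(e-d))=0$, this section is the restriction of a polynomial $G\in K[x,y]$ of degree $\le e$. By Lemma~\ref{divisor}, the projection identifies $K[x,y]/(F,G)$ with $K[x]/(f)$.
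\end{proof}

Theorem~\ref{intro} is now a consequence of Lemma~\ref{scheme} and the following statement.

\begin{theo}\label{main}
Let $k$ be a large field and $1\le d\le e$. Then every $f\in k[x]$ of degree $de$ has a construction of type $(d,e)$ over $k$.
\end{theo}

\begin{proof}
For $d=1$, take $F=y$ and $G=f$. Let $d\ge2$. A large field is infinite, so Proposition~\ref{laurent} shows that $X_f$ has a $k((t))$-point. By \cite[Proposition~1.1]{Po}, a large field $k$ is existentially closed in $k((t))$. That is, every $k$-scheme of finite type with a $k((t))$-point has a $k$-point. Hence, $X_f(k)\ne\emptyset$.
\end{proof}

\begin{coro}
Over a large field, the roots of any polynomial of degree $n\ge1$ are the abscissae of the points of intersection of two curves of degree $\lceil\sqrt n\,\rceil$, up to adding the abscissa $0$.
\end{coro}

\begin{proof}
Put $d:=\lceil\sqrt n\,\rceil$, multiply the polynomial by $x^{d^2-n}$, and apply Theorem~\ref{main} with $e=d$.
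\end{proof}

For a polynomial with $n$ distinct roots, B\'ezout's theorem shows that two curves of smaller degree do not suffice.

\section{Application to finite fields and number fields}\label{sec_arith}

\begin{theo}\label{finite}
For $1\le d\le e$, there is a constant $q_0=q_0(d,e)$ such that, for every prime power $q\ge q_0$, every $f\in\mathbb F_q[x]$ of degree $de$ has a construction of type $(d,e)$ over $\mathbb F_q$.
\end{theo}

\begin{proof}
The conditions in Lemma~\ref{scheme} are uniform in the coefficients of $f$. So the assertion that all polynomials of degree $de$ have a construction is a first order sentence in the language of fields.

Suppose that it fails for infinitely many finite fields. By \L o\'s's theorem, it fails for a non-principal ultraproduct of them. Such an ultraproduct is pseudo-algebraically closed~\cite{Ax} and hence large. This contradicts Theorem~\ref{main}.
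\end{proof}

\begin{theo}
Let $k$ be a number field, $1\le d\le e$, and $f\in k[x]$ of degree $de$. Then $f$ has a construction of type $(d,e)$
\begin{itemize}
\item[a)] over every completion of $k$,
\item[b)] over a finite extension of $k$ in which all the places of a given finite set split completely, and
\item[c)] over a finite extension of degree prime to $p$, for any given prime $p$.
\end{itemize}
In particular, $X_f$ has points everywhere locally and a zero-cycle of degree one.
\end{theo}

\begin{proof}
The completions of $k$ are large. So is the maximal algebraic extension in which the given places split completely~\cite{Po}. Finally, a field whose absolute Galois group is a pro-$p$ group is large, by an observation of J.-L.~Colliot-Th\'el\`ene \cite[Theorem~5.8.3]{Ja}. This applies to the fixed field of a $p$-Sylow subgroup of $\Gal(\overline k/k)$.

Theorem~\ref{main} gives a construction over each of these fields. In the last two cases, its coefficients generate a finite extension of the kind required.
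\end{proof}

\section{Another application: Intersections with prescribed Galois operation}\label{sec_galois}

For $d\ge3$, the $de$ points of a transversal intersection are in special position, by the Cayley--Bacharach theorem. Over a large field, this places no restriction on how the Galois group permutes them.

\begin{theo}
Let $k$ be a large field, $l/k$ a finite Galois extension, and $\pi\colon\Gal(l/k)\to S_{de}$ an injective homomorphism. Then there are plane curves of degrees $d$ and $e$ over $k$ that meet transversally in points $Q_1,\ldots,Q_{de}$, whose coordinates generate $l$ and which satisfy
$$\sigma(Q_r)=Q_{\pi(\sigma)(r)}\qquad\text{for all }\sigma\in\Gal(l/k)\,.$$
\end{theo}

\begin{proof}
The Galois set defined by $\pi$ corresponds to an \'etale $k$-algebra of degree $de$ with splitting field $l$. As $k$ is infinite, this algebra is of the form $k[x]/(f)$. Theorem~\ref{main} provides two curves whose scheme-theoretic intersection is its spectrum. That scheme is geometrically reduced, so the curves meet transversally.
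\end{proof}

\begin{rem}
For $q\ge de$, there are separable polynomials of degree $de$ over $\mathbb F_q$ of every factorisation type. By Theorem~\ref{finite}, for large $q$, every partition of $de$ is thus the cycle type of Frobenius on such an intersection.
\end{rem}

\appendix
\section{The problem in higher dimensions}

Here, the base field is $\mathbb C$. Let $m\ge3$ and $2\le d_1\le\dots\le d_{m-1}$. The smooth complete intersection curves $C\subset\Pb^m$ of this type form a smooth irreducible variety $\cH$ of dimension
$$h:=\sum_i h^0(C,\cO_C(d_i))\,.$$
They have degree $\delta:=\prod d_i$ and canonical bundle $\cO_C(\kappa)$, for $\kappa:=\sum d_i-m-1$. We now write $g=1+\delta\kappa/2$ for their genus, and $x:=X_1/X_0$.

A {\em construction\/} of a polynomial $f$ of degree $\delta e$ consists of hypersurfaces of degrees $d_1,\ldots,d_{m-1},e$, whose intersection lies in $\Ab^m$ and is mapped by $x$ isomorphically onto $\Spec\mathbb C[x]/(f)$.

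\begin{theo}\label{higher}
For all sufficiently large $e$, the general polynomial of degree $\delta e$ has a construction if and only if $h\ge g+m^2-1$.
\end{theo}

We use the Betti map to produce torsion points, as is done in~\cite{ACZ}. Let $J\to S$ be a principally polarised abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective variety, and $\nu$ a section. Locally on $S$, the {\em Betti map\/} sends $s$ to the coordinates in $\mathbb R^{2g}$ of a logarithm of $\nu(s)$, taken with respect to a basis of the period lattice. We need the following special case of a theorem of Z.~Gao \cite[Theorem~1.1]{Ga}.

\begin{quote}
Assume that the geometric generic fibre of $J$ is simple, that $\nu$ is not torsion, and that the image of $s\mapsto(J_s,\nu(s))$ in the universal abelian variety has dimension at least $g$. Then the Betti map is a submersion at some point.
\end{quote}

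\begin{proof}[Proof of Theorem~\ref{higher}]
{\em Necessity.} For $e>\kappa$, the pairs $(C,D)$ with $C\in\cH$, $D\in|\cO_C(e)|$, and $D\subset\Ab^m$ form a variety of dimension $h+\delta e-g$. The tuples of hypersurfaces form an irreducible family, whose general member gives such a pair. Thus, if the general polynomial has a construction, the map sending $(C,D)$ to the characteristic polynomial of $x$ on $D$ dominates $\Ab^{\delta e}$.

This map is invariant under the group of linear substitutions fixing $X_0$ and $X_1$, which has dimension $m^2-1$. The stabilisers are finite, since $C$ spans $\Pb^m$ and $g\ge1$. Hence, $h+\delta e-g-(m^2-1)\ge\delta e$.

\smallskip\noindent
{\em Sufficiency.} Choose $C_1\in\cH$ on which $X_0$ and $X_1$ have no common zero, and very general points $P_1,\ldots,P_\delta\in C_1$. Put $\xi_i:=x(P_i)$. Consider the tuples $(C,Q_1,\ldots,Q_\delta)$ such that $C\in\cH$, $Q_i\in C\cap\Ab^m$, and $x-\xi_i$ is a local parameter of $C$ at $Q_i$. They form a variety \'etale over $\cH$. Let $S$ be its component through $(C_1,P_1,\ldots,P_\delta)$.

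On the relative Jacobian over $S$, take the section
$$\nu:=[\cO_C(Q_1+\dots+Q_\delta)\otimes\cO_C(-1)]\,.$$
It is not torsion, as the $P_i$ are very general. The curves move in a Lefschetz pencil on a simply connected surface, so the monodromy on $H^1$ is Zariski dense in the symplectic group \cite[Th\'eor\`eme~4.4.1]{De}. This remains true for subgroups of finite index. Hence, the geometric generic Jacobian is simple.

We claim that the pairs $(J_s,\nu(s))$ depend on at least $g$ moduli. For the types $(2,2)$, $(2,3)$, and $(2,2,2)$, the curves are general of genus $1$, $4$, and $5$, and the Jacobians alone have enough moduli. In all other cases, $\kappa\ge2$ and
$$g>\delta\ge2m+1\,.$$
The curves are embedded by complete linear systems of $\kappa$-th roots of the canonical bundle, of which there are finitely many. By Torelli's theorem, the Jacobians therefore depend on $h-(m^2+2m)$ moduli.

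Moving $C_1$ by a projective transformation amounts to keeping it fixed and varying the function $x$. The infinitesimal variations are
$$\varphi=(X_0Y_1-X_1Y_0)/X_0^2\,,$$
for linear forms $Y_0$ and $Y_1$. As $X_0$ and $X_1$ have no common zero on $C_1$, the function $\varphi$ vanishes on $C_1$ only when $(Y_0,Y_1)$ is proportional to $(X_0,X_1)$. So these functions form a space of dimension $2m+1$.

Under such a variation, $P_i$ moves with the tangent vector $w_i$ given by $dx(w_i)=-\varphi(P_i)$. Since the $P_i$ are general and $\delta\ge2m+1$, the map $\varphi\mapsto(w_i)_i$ is injective. Since $\delta\le g$, so is the differential of the Abel--Jacobi map at $(P_i)_i$. Thus, $\nu$ moves in $2m+1$ dimensions within the fixed Jacobian. These conditions are open on $S$. The total number of moduli is consequently at least
$$h-(m^2+2m)+(2m+1)=h-m^2+1\ge g\,,$$
as claimed.

By Gao's theorem, the Betti map is a submersion on a nonempty open set. The image of this set contains a point of $\frac1e\mathbb Z^{2g}$ for every large $e$. At a corresponding point $s_0\in S$, the section $e\nu$ meets the zero section transversally.

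Now let $\xi_{ir}$, for $1\le r\le e$, be close to $\xi_i$. For $s$ near $s_0$, let $Q_{ir}\in C$ be the point near $Q_i$ with $x(Q_{ir})=\xi_{ir}$. The class of $\cO_C(\sum Q_{ir})\otimes\cO_C(-e)$ is a holomorphic perturbation of $e\nu$. By the implicit function theorem, it vanishes for some $s$.

As $C$ is projectively normal, $\sum Q_{ir}$ is then cut out by a hypersurface of degree $e$. When the $\xi_{ir}$ are distinct, this is a construction of $\prod(x-\xi_{ir})$. The monic polynomials having a construction thus form a constructible set with an interior point. Such a set contains a dense Zariski open one.
\end{proof}

\begin{coro}
Fix $2\le a\le b$ and let $e$ be sufficiently large. The general polynomial of degree $abe$ has a construction by surfaces of degrees $a$, $b$, and $e$ if and only if $a\le4$, or $a=5$ and $b\le10$, or $a=6$ and $b\le7$.
\end{coro}

\begin{proof}
Put $\epsilon:=1$ if $a=b$, and $\epsilon:=0$ otherwise. Then
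$$h=\tbinom{a+3}3+\tbinom{b+3}3-\tbinom{b-a+3}3-2-\epsilon\,,\qquad g=1+\tfrac12ab(a+b-4)\,,$$
so that
$$h-g=\tfrac13(a^3+11a)-2-\epsilon-ab(a-4)\,.$$
We have to decide when this is at least $8$. For $a\le4$, it always is. For $a=5$ and $a=6$, the values are $58-\epsilon-5b$ and $92-\epsilon-12b$, which gives the bounds stated. For $a\ge7$, the expression is negative, because $b\ge a$.
\end{proof}

\end{document}
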